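\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{\bf Extended Tongues in Degree 4 Blaschke Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Canela, Fagella and Garijo described the tongues of the family $B_a(z)=z^3\frac{z-a}{1-\bar az}$ in the region $|a|\geq2$, and the extension of the fixed tongue to $|a|>1$. We describe the extension of every tongue. Each of its three components is a Jordan domain, bounded by a saddle-node curve with a single cusp and by a period doubling curve. We then compute where and how these curves land on the unit circle. Finally we determine, for each period, the landing points of all parabolic curves. This proves the two conjectures posed by those authors.
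\end{abstract}

\textit{Keywords: holomorphic dynamics, Blaschke products, circle maps, tongues, transversality.}

\section{Introduction}

Every attracting or parabolic cycle of a rational map attracts a critical point, so the critical orbits govern the stable dynamics. In a family of rational maps, the parameters to which a given attracting cycle can be continued form an open set. A basic problem is to find the shape of this set and the bifurcations that occur on its boundary.

We study this problem for the Blaschke products
\[
B_a(z)=z^3\frac{z-a}{1-\bar az},\qquad a\in W:=\{a\in\C:|a|>1\}.
\]
These maps commute with the reflection in the unit circle $\Sc$. They have two free critical points besides the superattracting fixed points $0$ and $\infty$. For $|a|\geq2$ the free critical points are symmetric with respect to $\Sc$, and $B_a|_{\Sc}$ is a covering of degree two, semiconjugate to the doubling map. For $1<|a|<2$ they are turning points of $B_a|_{\Sc}$ with independent orbits. At $|a|=1$ the family degenerates to the maps $z\mapsto-az^3$.

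In a family of degree two coverings of the circle, a \emph{tongue} is the set of parameters having an attracting cycle of a given type, the type being a periodic point $\tau$ of the doubling map. Misiurewicz and Rodrigues \cite{MR1,MR2} studied these sets for the double standard maps. In that family, Dezotti \cite{De} proved that tongues are connected, Banerjee, Buff, Canela and Epstein \cite{BBCE} proved that their tips are ordinary cusps, and Banerjee, Bhattacharyya and Mukherjee \cite{BBM} uniformized them. All of these results concern parameters for which the circle map is a covering.

The tongues $T_\tau\subset\{|a|\geq2\}$ of the family $B_a$ were investigated by Canela, Fagella and Garijo \cite{CFG}. Their Theorem~A states that $T_\tau$ has three components, each simply connected and bounded by two continuous graphs over $|a|$ which meet at a \emph{tip}. They also defined the \emph{extended tongue} $ET_\tau\subset W$ by continuing the attracting cycle into $1<|a|<2$. Their Theorem~C describes $ET_\tau$ for period one, where the multiplier is given by an explicit formula. On numerical grounds they conjectured that the same description holds for all periods \cite[\S5.2]{CFG}. Our main result proves this conjecture and strengthens both theorems.

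\begin{thmA}
Let $\tau$ be a point of period $p\geq1$ of the doubling map. Closures and boundaries are taken in $W$.
\begin{enumerate}[(a)]
\item The extended tongue $ET_\tau$ has exactly three components. They are permuted by multiplication by the third roots of unity, and their closures are pairwise disjoint.
\item Let $E$ be one of them. Its cycle extends continuously to $\overline E$ with period $p$. There is a homeomorphism $\overline E\to\R\times[-1,1]$ whose second coordinate is the multiplier $\lambda$ of this cycle. It maps $E$ onto $\R\times(-1,1)$. In particular, $\partial E$ consists of two disjoint curves, $\{\lambda=1\}$ and $\{\lambda=-1\}$.
\item The exterior boundary $\{\lambda=1\}$ consists of the tip $a_\tau$ and of two disjoint real analytic graphs over $1<|a|<|a_\tau|$. At the tip they form an ordinary cusp.
\item The interior boundary $\{\lambda=-1\}$ is a regular real analytic curve in $1<|a|<2$. A nondegenerate period doubling bifurcation takes place at each of its points, and the new cycle of period $2p$ is attracting.
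\end{enumerate}
\end{thmA}

Next we describe how extended tongues reach the unit circle. For a real representative of $\tau$ and for $\mu\in[-1,1]$, set
\begin{gather*}
\alpha_+=\frac16+\frac29\sum_{j\geq1}\frac{\lfloor(2^j-1)\tau\rfloor}{3^j},\qquad
\alpha_-=-\frac16+\frac29\sum_{j\geq1}\frac{\lceil(2^j-1)\tau\rceil}{3^j},\\
C_p(\mu)=\frac{2\cdot3^p-1-\mu}{3^p-1}\sqrt{\frac{8\cdot3^{p-3}}{3^p-\mu}}.
\end{gather*}

\begin{thmB}
Let $\tau$ be a point of period $p$ of the doubling map.
\begin{enumerate}[(a)]
\item In one of the components $E$ of $ET_\tau$, the two ends of the curve $\{\lambda=\mu\}\subset\overline E$ satisfy, uniformly in $\mu\in[-1,1]$,
\[
\arg a=2\pi\alpha_\pm\mp C_p(\mu)\sqrt{|a|-1}+O(|a|-1)\qquad\text{as }|a|\to1.
\]
Moreover $\alpha_+-\alpha_-=\frac29(1-3^{-p})^{-1}$, and $E$ is a Jordan domain in $\C$.
\item Any two extended tongues intersect.
\end{enumerate}
\end{thmB}

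Statement (b) contrasts with the region $|a|\geq2$, where different tongues are disjoint.

The second conjecture of \cite[\S5.2]{CFG} concerns all parabolic curves, whether or not they bound a tongue. It predicts that they reach $\Sc$ tangentially, at isolated points, and that each one is matched by a curve of the same period arriving from the other side. We prove it in a sharper form. Let $\cC_p$ be the set of parameters with $1<|a|<2$ for which $B_a$ has a parabolic cycle of period $p$.

\begin{thmC}
Let $\ell\in\Sc$, and let $n$ be the period of $\ell$ under $z\mapsto-\ell z^3$, with $n=\infty$ if $\ell$ is not periodic.
\begin{enumerate}[(a)]
\item The set $\cC_p$ accumulates on $\ell$ if and only if $n\leq p$. For each $p$, this happens for finitely many $\ell$.
\item If $n\leq p$ then, near $\ell$, the set $\cC_p$ is a finite union of analytic arcs landing at $\ell$. On them $|\arg(a/\ell)|/\sqrt{|a|-1}$ lies between two positive constants, so they are tangent to $\Sc$.
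\item If $n\leq p$, at least one of these arcs lands from each side of $\ell$.
\end{enumerate}
\end{thmC}

For $|a|<2$ the semiconjugacy with the doubling map is no longer monotone, and one of the critical orbits may be unrelated to the attracting cycle. We show that the cycle nevertheless keeps its order on the circle, and that only one of its points can meet a critical point. This allows us to follow it all the way to $|a|=1$. Ordered orbits play a similar role for circle maps of degree one \cite{Bo}. We also use Singer's argument on negative Schwarzian derivative \cite{Si}, Epstein's transversality method \cite{Ep} (compare Levin \cite{Le}), and an explicit rescaling limit in the sense of \cite{Ki}. The use of Epstein's method to obtain cusps is due to \cite{BBCE}.

In Section~\ref{sec:prelim} we reparametrize the family and study ordered cycles. Section~\ref{sec:trans} contains the transversality result. Theorems~A, B and C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, respectively.

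\section{Preliminaries on the Blaschke family}\label{sec:prelim}

Throughout the paper, period means exact period.

\subsection{Reparametrizing the family}

Write $a=re^{2\pi it/3}$ and $K=(r+1)/(r-1)\in(1,\infty)$. Thus $r=2$ corresponds to $K=3$, and $r\to1$ to $K\to\infty$. A rotation conjugates $B_a$ to $B(z)=e^{2\pi it}z^3(z-r)/(1-rz)$. In the coordinate $z=e^{2\pi ix}$, the map $B|_{\Sc}$ lifts to
\[
F(x)=F_{K,t}(x)=t+f(x),\qquad f(x)=3x-\frac1\pi\arctan(K\tan\pi x),
\]
where we take the continuous branch with $f(0)=0$. The function $f$ is odd and $f(x+1)=f(x)+2$. Its derivatives are
\begin{equation}\label{eq:der}
f'=3-\frac1D,\qquad \partial_Kf=-\frac{\sin2\pi x}{2\pi KD},\qquad\text{where }D=\frac1K+\Big(K-\frac1K\Big)\sin^2\pi x.
\end{equation}
The free critical points are the zeros $\pm c$ of $3D-1$ in $\C/\Z$. For $K<3$ they are non-real and conjugate, and $f'>0$ on $\R$. For $K\geq3$ we take $c=c(K)\in[0,1/2)$, with $c=0$ only for $K=3$. In this case $f'\leq0$ exactly on $[-c,c]+\Z$.

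\begin{lemma}\label{lem:schw}
If $K\geq3$, the Schwarzian derivative $Sf$ is negative at every real non-critical point.
\end{lemma}

\begin{proof}
Let $\gamma=(K+1/K)/2$. Then $D''=4\pi^2(\gamma-D)$ and $D'^2=4\pi^2(2\gamma D-D^2-1)$, which gives
\[
2f'f'''-3f''^2=4\pi^2D^{-4}P,\qquad P=6D^3+(1-18\gamma)D^2+12D-1.
\]
Since $2\gamma\geq D+1/D$, we have $P\leq(3D-1)(1-D^2)$. This is negative for $D<1/3$ and for $D>1$. Since $\gamma\geq5/3$, we also have $P\leq(3D-1)(2D^2-9D+1)$. This is negative for $1/3<D\leq1$.
\end{proof}

The periodic function $\psi(x)=f(x)-2x$ satisfies $|\psi|<1/2$. Hence, for every $K$, the limit
\begin{equation}\label{eq:H}
H(x)=\lim_{n\to\infty}\frac{F^n(x)}{2^n}=x+t+\sum_{j\geq0}\frac{\psi(F^j(x))}{2^{j+1}}
\end{equation}
exists. It satisfies $H\circ F=2H$ and $H(x+1)=H(x)+1$. For $K\leq3$ it is nondecreasing in $x$ and in $t$, and it is the semiconjugacy used in \cite{MR1,CFG}.

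\subsection{Tongues and extended tongues}

Suppose that $K\leq3$ and that $B$ has an attracting cycle in $\Sc$. Some component of its immediate basin contains a free critical point and hence, by symmetry, both of them. The point $x$ of the cycle in this component is the \emph{marked point}, and $H(x)\bmod1$ is the \emph{type} of the parameter. The type has the same period as the cycle \cite[Lemma~3.2]{MR1}. The tongue $T_\tau$ is the set of parameters with $|a|\geq2$ and type $\tau$. We use the following part of \cite[Theorem~A]{CFG}.

\begin{thm}[\cite{CFG}]\label{thm:CFG}
Every component of $T_\tau$ contains a parameter with $|a|=2$, its root, for which the cycle is superattracting.
\end{thm}

\begin{defi}[\cite{CFG}]
Let $\tau$ have period $p$. The extended tongue $ET_\tau$ is the set of parameters that can be joined to $T_\tau$ by a path in $W$ along which $B_a|_{\Sc}$ has a continuously varying attracting cycle of period $p$.
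\end{defi}

From now on we fix a real representative $\tau$ and put $k=(2^p-1)\tau\in\Z$. For $K=3$, the function $t\mapsto F^p(0)$ is an increasing homeomorphism of $\R$, and it grows by $2^p-1$ when $t$ grows by $1$. Let $t_\tau$ be the parameter at which it equals $k$. The roots of $T_\tau$ are then given by $K=3$ and $t\in t_\tau+\Z$.

\subsection{Ordered cycles}

Translation by $1$ conjugates $F_{K,t}$ to $F_{K,t-1}$. We define
\[
\cP=\{(K,t,x):F_{K,t}^p(x)=x+k\}\,\big/\,(K,t,x)\sim(K,t-1,x+1).
\]
For a point of $\cP$ we write
\[
x_j=F^j(x),\qquad X=\{x_j+m:j\geq0,\ m\in\Z\},\qquad G=F^p-k,\qquad \lambda=G'(x).
\]
We have $H(x)=\tau$, so \eqref{eq:H} gives
\begin{equation}\label{eq:bound}
|x+t-\tau|<1/2.
\end{equation}
In particular $K:\cP\to(1,\infty)$ is proper. Since $H(x_j+m)=2^j\tau+m$, the points $x_0,\dots,x_{p-1}$ are distinct modulo $1$.

We call the cycle \emph{ordered} if $H|_X$ is increasing. In that case $F|_X$ is increasing too. As the points of $X$ never collide, being ordered is an open and closed condition in $\cP$. It always holds for $K\leq3$.

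Let $K\geq3$, and suppose that the cycle is topologically attracting in $\R$, that is, $G^n\to x$ on a real neighborhood of $x$. For $y\in X$, let $A(y)$ be the component containing $y$ of the open set $\{z\in\R:F^n(z)-F^n(y)\to0\}$. These intervals are pairwise disjoint, hence bounded, and $F(A(y))\subset A(F(y))$.

\begin{lemma}\label{lem:basins}
Let $K\geq3$. If the cycle is ordered and topologically attracting, with $\lambda\geq0$, then $\lambda<1$ and exactly one of the intervals $A(y)$, $y\in X$, meets $[-c,c]$.
\end{lemma}

\begin{proof}
Suppose that $y<y'$, and that $z\in A(y)$ and $z'\in A(y')$ both lie in $[-c,c]$. Then $z<z'$, so $F(z)>F(z')$. But $A(F(y))$ lies to the left of $A(F(y'))$ because the cycle is ordered. This contradiction proves uniqueness.

If $\lambda=0$, the cycle contains a critical point and we are done. Let $\lambda>0$. At most one point of $X$ lies in $[-c,c]$, so $f'(x_j)>0$ for all $j$. Write $A(x)=(b_-,b_+)$. If $G'>0$ on $[x,b_+)$, then $G(b_+)=b_+$ and $G(z)<z$ on $(x,b_+)$, whence $G'(b_+)\geq1$. The same holds at $b_-$. By Lemma~\ref{lem:schw}, $G'$ has no positive local minimum.

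If $\lambda<1$, it follows that $G'$ vanishes somewhere in $A(x)$. Thus some $A(x_j)$ contains a critical point of $F$, which proves existence.

If $\lambda=1$, then $G'$ vanishes in $(x,b_+)$. Otherwise we would have $G'>1$ there, contradicting $G(b_+)=b_+$. Let $z$ be its first zero to the right of $x$. Some $F^j(z)$ with $j<p$ is critical, and $f'>0$ on $[x_j,F^j(z))$. Therefore $F^j(z)\equiv-c\bmod1$, and $-c\in A(y)$ for some $y<-c$. Arguing on the left of $x$, we get $c\in A(y')$ for some $y'>c$. This contradicts uniqueness.
\end{proof}

For an ordered cycle with $K\geq3$ and $0\leq\lambda<1$, we call $x_j$ the \emph{marked point} if $A(x_j)$ meets $[-c,c]+\Z$. It is unique modulo $1$, and for $K=3$ it is the marked point defined above. A compact connected subset of an immediate basin stays in it under small perturbations. Hence, for any $K$, \emph{if $x_j$ is marked at a point of $\cP$, then it is marked at all nearby points with $\lambda\geq0$}.

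\begin{lemma}\label{lem:triple}
If the cycle is ordered, $\lambda=1$ and $G''(x)=0$, then $K<3$ and $G'''(x)>0$.
\end{lemma}

\begin{proof}
If $K\geq3$, then $G'''(x)=SG(x)<0$. The cycle is then topologically attracting, contrary to Lemma~\ref{lem:basins}. So $K<3$.

The parabolic point $x$ has at least two attracting directions. Each of them gives a different cycle of parabolic basins, which contains a free critical point \cite[Theorem~10.15]{Mi}. Hence there are exactly two, and $G'''(x)\neq0$. Complex conjugation exchanges the two critical points, so it exchanges the two directions. These are therefore not real, which means that $G'''(x)>0$.
\end{proof}

Let $\Sigma$ be the open subset of $\cP$ where the cycle is ordered and $f'(x_j)>0$ for $0<j<p$. It contains the point $(3,t_\tau,0)$, which we also call the root. On $\Sigma$ we have
\[
M:=\partial_tF^p(x)=\sum_{j=1}^p\prod_{i=j}^{p-1}f'(x_i)\geq1.
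\]
Thus $\Sigma$ is a real analytic surface with local coordinates $(K,x)$. The subscripts $K$ and $x$ on $t$ and $\lambda$ denote partial derivatives in these coordinates. We have
\begin{equation}\label{eq:tx}
t_x=\frac{1-\lambda}{M}.
\end{equation}
Consequently $\lambda_x=G''(x)$ wherever $\lambda=1$. If this quantity vanishes, then $\lambda_{xx}=G'''(x)$.

\section{Transversality of the multiplier}\label{sec:trans}

In this section we show that the multiplier of a non-repelling cycle is not stationary. The proof follows Epstein's method \cite{Ep,BBCE}. We give it in full, since we need it for negative multipliers and at the double critical point $K=3$.

\begin{propo}\label{prop:trans}
The differential $d\lambda$ does not vanish at any point of $\Sigma$ where $|\lambda|\leq1$.
\end{propo}

\begin{proof}
If $\lambda=0$, then $D(K,x)=1/3$ and $d\lambda$ is a positive multiple of $dD$. Here $\partial_xD\neq0$ unless $x\in\Z$, and in that case $\partial_KD\neq0$. So we assume that $0<|\lambda|\leq1$ and $d\lambda=0$, and look for a contradiction. Indices are taken modulo $p$.

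\emph{Step 1: a quadratic differential.} The tangent space of $\Sigma$ is given by the linear equations
\[
\dot x_{j+1}-f'(x_j)\dot x_j-\dot t-\partial_Kf(x_j)\dot K=0.
\]
The differential of $\sum_j\log|f'(x_j)|$ vanishes on this space. It is therefore a linear combination of the left hand sides, say with coefficients $b_{j+1}$. Comparing terms gives
\begin{equation}\label{eq:lagr}
b_j=\frac{f''}{f'}(x_j)+b_{j+1}f'(x_j),\qquad
\sum_j\Big(\frac{g'}{f'}(x_j)+b_{j+1}g(x_j)\Big)=0\quad\text{for }g=1,\ g=\partial_Kf.
\end{equation}
For $w\in\C/\Z$ define
\[
Q(w)=\sum_j\Big(\frac{\pi^2}{\sin^2\pi(w-x_j)}+b_j\,\pi\cot\pi(w-x_j)\Big),\qquad q=Q(w)\,dw^2.
\]
The case $g=1$ says that $\sum b_j=0$, so $Q=O(e^{-2\pi|\operatorname{Im}w|})$ as $\operatorname{Im}w\to\pm\infty$. In the coordinate $z=e^{2\pi iw}$, the differential $q$ is thus meromorphic on the sphere. It has double poles on the cycle, at most simple poles at $0$ and $\infty$, and no other poles. The first identity in \eqref{eq:lagr} says that $B^*q-q$ is holomorphic along the cycle.

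\emph{Step 2: $q$ is invariant.} By \eqref{eq:der}, the two functions $g/f'$ are constant multiples of $D/(3D-1)$ and $\sin(2\pi w)/(3D-1)$. They are bounded as $\operatorname{Im}w\to\pm\infty$, and their only poles are at $\pm c$. By the first identity in \eqref{eq:lagr}, the residue of $Qg/f'$ at $x_j$ equals $(g'/f')(x_j)+b_{j+1}g(x_j)$. These residues add up to zero. By the residue theorem, so do the residues at the critical points.

If $K\neq3$, the two choices of $g$ give $Q(c)=Q(-c)$ and $Q(c)=-Q(-c)$. If $K=3$, they give $Q(0)=Q'(0)=0$. In both cases $q$ vanishes at each free critical point to order at least $d-1$, where $d$ is the local degree.

Consider the push-forward $B_*q=\sum h^*q$, summed over the inverse branches $h$ of $B$. Under $\zeta\mapsto\zeta^d$, the push-forward of $\zeta^md\zeta^2$ is holomorphic for $m\geq d-1$. So the free critical points create no poles of $B_*q$. Along the cycle, $B_*q$ has the same polar parts as $q$. Hence $q-B_*q$ has at most two poles, both simple, at $0$ and $\infty$. A nonzero quadratic differential on the sphere has at least four poles, counted with multiplicity. Therefore $B_*q=q$.

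\emph{Step 3: contradiction.} Let $V$ be the union of the disks $|w-x_j|<\delta|(F^j)'(x)|$, $0\leq j<p$. Since $|\lambda|\leq1$, the set $V\setminus B^{-1}(V)$ is contained in $p$ annuli of relative width $O(\delta)$. Thus
\[
0\leq\int_{\widehat\C\setminus V}\Big(\sum_h|h^*q|-|q|\Big)\leq\int_{V\setminus B^{-1}(V)}|q|=O(\delta).
\]
Letting $\delta\to0$, we obtain $\sum|h^*q|=|\sum h^*q|$. So each $h^*q$ is a pointwise nonnegative multiple of $q$. The meromorphic function $B^*q/q$ is then real valued, hence constant. It follows that every preimage of the cycle is a double pole of $q$, and so belongs to the cycle. This is impossible, because $B$ has degree $4$ and the cycle contains no critical point.
\end{proof}

\section{The shape of the extended tongues: proof of Theorem~A}\label{sec:A}

By Proposition~\ref{prop:trans}, the set $\{\lambda\leq1\}\subset\Sigma$ is a surface with boundary $\{\lambda=1\}$. Let $N$ be its component containing the root. Its interior $\Omega=N\cap\{\lambda<1\}$ is connected and dense in $N$. Notice that $N$ may contain points with $\lambda<-1$. We first study the slices $N_K$ of $N$ at constant $K$, and then their behavior as $K\to\infty$.

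\subsection{Slices of constant modulus}

\begin{lemma}\label{lem:closed}
The set $N$ is closed in $\cP$. Hence $K$ is proper on $N$.
\end{lemma}

\begin{proof}
We claim that, at each point of $\Omega$, either $\lambda<0$ or $x$ is the marked point. This property is open, and it holds at the root. If it fails at some point, then $\lambda\neq0$ there, since $\lambda=0$ forces $x$ to be critical. So $\lambda>0$ and another point of the cycle is marked, which is also an open condition. The claim follows from the connectedness of $\Omega$.

Now take a point of $\cP$ in the closure of $\Omega$. Its cycle is ordered, $\lambda\leq1$, and $f'(x_j)\geq0$ for $0<j<p$. If the last inequalities are strict, the point lies in $\Sigma$, and hence in $N$.

Otherwise some $x_j$ with $0<j<p$ is critical, so $\lambda=0$ and $x_j$ is marked. By the claim, all nearby points of $\Omega$ then have $\lambda<0$, that is, $x\in(-c,c)+\Z$. In the limit $x\in[-c,c]+\Z$, so $x$ is marked as well. This contradicts Lemma~\ref{lem:basins}.
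\end{proof}

\begin{propo}\label{prop:slices}
There is $K_\tau\in[2,3)$ such that $N_K$ is empty for $K<K_\tau$, a point for $K=K_\tau$, and a compact arc for $K>K_\tau$. On each of these arcs:
\begin{enumerate}[(a)]
\item $\lambda<1$ in the interior, while $\lambda=1$ and $\lambda_x\neq0$ at the endpoints;
\item $x$ and $t$ increase strictly together, and each of them varies by less than $1$.
\end{enumerate}
The functions $x$ and $t$ lift to real valued functions on $N$, equal to $0$ and $t_\tau$ at the root. The set $\Gamma=N\cap\{\lambda=0\}$ is homeomorphic to $\R$ and consists of the points $x=\pm c(K)$, $K\geq3$.
\end{propo}

\begin{proof}
Consider a point of $N$ with $\lambda=1$. If $\lambda_x\neq0$, it is an endpoint of an arc in its slice. If $\lambda_x=0$, then $K<3$ and $\lambda_{xx}>0$ by Lemma~\ref{lem:triple}, so the point is isolated in its slice. In that case $\lambda_K\neq0$ by Proposition~\ref{prop:trans}.

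By \eqref{eq:tx}, the function $x+t$, which is well defined on $\cP$, increases strictly with $x$ along $N_K$. So no component of $N_K$ is a circle. By Lemma~\ref{lem:closed}, each slice is therefore a finite union of points and compact arcs. The arcs satisfy (a), and they satisfy (b) by \eqref{eq:tx} and \eqref{eq:bound}.

Let $I$ be a component of $N_{K_0}$. If $I$ is an arc, the implicit function theorem at its endpoints shows that, near $I$, the slice $N_K$ is a single arc for every $K$ close to $K_0$. If $I$ is a point then, near $I$, the slice $N_K$ is a single arc for $K$ on one side of $K_0$ and is empty on the other side. Since $K$ is proper, the space of components of slices is thus a connected one-dimensional manifold, whose boundary points are the components reduced to a point. The function $K$ is continuous and locally injective on it, hence injective. So all slices are connected, and they reduce to points exactly at the endpoints of the interval $K(N)$.

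The curve $\{D=1/3\}\subset(1,\infty)\times\R/\Z$ is homeomorphic to $\R$. It consists of the two branches $x=\pm c(K)$, $K\geq3$. The projection of $\Gamma$ to this curve is a proper local homeomorphism, so it is onto. It is injective by (b). In particular $K(N)\supset[3,\infty)$. For $K<2$ we have $f'\geq3-K>1$, so $N_K$ is empty. By properness $K(N)=[K_\tau,\infty)$ with $K_\tau\geq2$, and $K_\tau<3$ because $N_{K_\tau}$ is a point.

Finally, $N$ is a union of arcs varying continuously with $K$, so it is simply connected and the lifts exist.
\end{proof}

From now on we regard $N$ as a subset of $(1,\infty)\times\R^2$ by means of these lifts.

\subsection{Slices close to the unit circle}

Put $\eps=K^{-1/2}$, $L_t(x)=3x+t+1/2$ and $\eta(x)=\frac1\pi\arctan(\eps^2\cot\pi x)$. Then
\begin{equation}\label{eq:eta}
f(x)=3x-\tfrac12+\eta(x)\quad\text{for }0<x<1,\qquad F\equiv L_t+\eta\bmod1\quad\text{on }\R\setminus\Z.
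\end{equation}
Away from $\Z$ we have $\eta=O(\eps^2)$ and $f'=3+O(\eps^2)$. At $x=\eps u/\pi$, with $u$ in a compact subset of $\R\setminus\{0\}$, the functions $\eta$ and $f'$ are analytic in $(\eps,u)$ up to $\eps=0$, and
\begin{equation}\label{eq:scale}
\eta(x)=\frac{\eps}{\pi u}+O(\eps^3),\qquad f'(x)=3-\frac1{u^2}+O(\eps^2).
\end{equation}
In particular, the critical point $c$ corresponds to $u=1/\sqrt3+O(\eps^2)$.

Suppose that $0\in\R/\Z$ has period $n$ under $L_{t_0}$. Fix $c_0>0$, and let $\eps$, $t-t_0$ and $y$ be small, with $|y|\geq c_0\eps$. Then $\eta(y)=O(\eps)$, so $F(y),\dots,F^{n-1}(y)$ stay away from $\Z$. Hence
\begin{equation}\label{eq:return}
F^n(y)\equiv3^ny+3^{n-1}\eta(y)+\frac{3^n-1}{2}(t-t_0)+O(\eps^2)\mod1.
\end{equation}

\begin{lemma}\label{lem:rescale}
Suppose that $0$ has period $n$ under $L_{t_0}$, and let $J\subset\R\setminus\{0\}$ be a compact interval. For small $\eps$ and $u\in J$, there is a unique $t$ near $t_0$ such that $\eps u/\pi$ has period $n$ modulo $1$. This parameter and the multiplier of the cycle are analytic in $(\eps,u)$, and
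\[
t=t_0-\frac{2\eps}{\pi}\Big(u+\frac{3^{n-1}}{(3^n-1)u}\Big)+O(\eps^2),\qquad
\lambda=3^{n-1}\Big(3-\frac1{u^2}\Big)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Modulo $1$, the function $F^n(\eps u/\pi)-\eps u/\pi$ is analytic in $(\eps,u,t)$ near $\{0\}\times J\times\{t_0\}$. At $\eps=0$ it equals $(3^n-1)(t-t_0)/2$. The implicit function theorem applies, and the expansions follow from \eqref{eq:scale} and \eqref{eq:return}.
\end{proof}

\begin{lemma}\label{lem:limit}
Along the branch $x=c(K)$ of $\Gamma$, the parameter $t$ tends to $3\alpha_+$ as $K\to\infty$. The point $0$ has period $p$ under $L_{3\alpha_+}$.
\end{lemma}

\begin{proof}
Put $m_j=\lfloor(2^j-1)\tau\rfloor$, $e_j=m_{j+1}-2m_j$ and $y_j=x_j-m_j$. Since $m_{j+p}=m_j+2^jk$, the sequences $e_j$ and $y_j$ are $p$-periodic. The cycle is ordered, so $c\leq y_j<c+1$ and $f(y_j)<f(c)+2$. For $0<j<p$ we have $f'(y_j)>0$, so all the $y_j$ lie in $[c,1-c)$. On this interval $\eta=O(\eps)$. Therefore \eqref{eq:eta} gives
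\[
y_j\leq\tfrac23+O(\eps),\qquad y_{j+1}=3y_j+t-\tfrac12-e_j+O(\eps).
\]
Since $y_0=y_p=O(\eps)$, we get $\sum_{j=0}^{p-1}3^{-j}(t-\frac12-e_j)=O(\eps)$. Hence $t$ tends to
\[
\frac12+2\sum_{j\geq0}\frac{e_j}{3^{j+1}}=\frac12+\frac23\sum_{j\geq1}\frac{m_j}{3^j}=3\alpha_+.
\]

The $y_j$ converge to points $\xi_j\in[0,2/3]$ with $\xi_0=\xi_p=0$ and $\xi_{j+1}+e_j=3\xi_j+3\alpha_+-1/2$. They form the orbit of $0$ under $L_{3\alpha_+}$, and $\xi_j$ determines both $\xi_{j+1}$ and $e_j$. If $\xi_n=0$, the sequence $e_j$ is thus $n$-periodic. But $\sum_{j\geq0}e_j2^{-j-1}=\lim m_j/2^j=\tau$. So $(2^n-1)\tau\in\Z$, and $p$ divides $n$.
\end{proof}

\begin{propo}\label{prop:ends}
For all large $K$ and all $\mu\in[-1,1]$, the slice $N_K$ contains exactly two points with $\lambda=\mu$. At these points $\lambda_x\neq0$ and, uniformly in $\mu$,
\[
t=3\alpha_\pm\mp\frac{3C_p(\mu)}{\pi\sqrt2}\,\eps+O(\eps^2),
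\]
where $\pm$ is the sign of $x$.
\end{propo}

\begin{proof}
The symmetry $(t,x,\tau)\mapsto(-t,-x,-\tau)$ takes $\alpha_+$ to $-\alpha_-$, so it suffices to consider $x\geq0$.

Apply Lemma~\ref{lem:rescale} with $t_0=3\alpha_+$, $n=p$ and $J=[1/4,1]$. For small $\eps$ we obtain an arc of cycles. By Lemma~\ref{lem:limit} and uniqueness, it passes through the point $x=c$ of $N_K$. By continuity these cycles belong to $\cP$ and are ordered. They have $f'(x_j)=3+O(\eps^2)$ for $0<j<p$, so they lie in $\Sigma$.

Along this arc $\lambda_x>0$, and $\lambda$ goes from about $-13\cdot3^{p-1}$ to about $2\cdot3^{p-1}$. By Proposition~\ref{prop:slices}, its part with $\lambda\leq1$ is exactly $N_K\cap\{x\geq\eps/(4\pi)\}$. The value $\mu$ is taken at $u^2=3^{p-1}/(3^p-\mu)+O(\eps^2)$. Substituting this in Lemma~\ref{lem:rescale} gives the formula for $t$.

It remains to show that $\lambda<-1$ at the points of $N_K$ with $0\leq x\leq\eps/(4\pi)$. Let $y\in X\cap[-1/2,1/2]$ with $y\neq x$. Then $f'(y)>0$, so $|y|>c$. The function $3u+1/u$ is smaller at $u=1$ than at $u=1/4$. Hence $c<y\leq\eps/\pi$ would give
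\[
f(y)\leq f\Big(\frac\eps\pi\Big)<f\Big(\frac{\eps}{4\pi}\Big)\leq f(x),
\]
which is impossible for an ordered cycle. Similarly, $-\eps/\pi\leq y<-c$ would give $f(y)>0\geq f(x)$. So $|y|>\eps/\pi$.

Since $f'$ is even and increases on $[0,1/2]$, we conclude from \eqref{eq:scale} that $f'(y)\geq2+o(1)$ and $f'(x)\leq-13+o(1)$. Thus $\lambda<-1$.
\end{proof}

\subsection{Components and boundaries}

\begin{proof}[Proof of Theorem~A]
Let $N^*=N\cap\{\lambda\geq-1\}$. By Propositions~\ref{prop:trans} and~\ref{prop:ends} and a partition of unity, there is a smooth vector field $\mathcal V$ near $N^*$ such that $d\lambda(\mathcal V)=1$ everywhere and $dK(\mathcal V)=0$ for large $K$. The function $K$ is bounded along each orbit, and it is proper on $N^*$. So every orbit in $N^*$ runs from $\lambda=-1$ to $\lambda=1$. The flow gives a diffeomorphism
\begin{equation}\label{eq:product}
\Gamma\times[-1,1]\longrightarrow N^*
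\end{equation}
under which $\lambda$ becomes the second coordinate. In particular, $N^\circ=N\cap\{|\lambda|<1\}$ is connected and dense in $N^*$.

For $m=0,1,2$ define
\[
\Phi_m:N\to W,\qquad \Phi_m(K,t,x)=\frac{K+1}{K-1}\,e^{2\pi i(t+m)/3}.
\]
By Proposition~\ref{prop:slices}(b), these maps are injective and have disjoint images. They are proper by Lemma~\ref{lem:closed}. On $\{\lambda<1\}$ they are local analytic diffeomorphisms, by \eqref{eq:tx}. Hence the sets $E_m=\Phi_m(N^\circ)$ are open and connected, and their closures $\Phi_m(N^*)$ in $W$ are disjoint.

Each $E_m$ contains a root of $T_\tau$, so $E_m\subset ET_\tau$. Conversely, let $a\in ET_\tau$. By Theorem~\ref{thm:CFG}, there is a path from a root to $a$ along which the cycle stays attracting. Follow the marked point of the root along this path, and subtract a suitable integer from $t$. This gives a path in $\cP\cap\{|\lambda|<1\}$ starting at $(3,t_\tau,0)$. The set $N^\circ$ is open in $\cP\cap\{|\lambda|<1\}$, and it is closed there by Lemma~\ref{lem:closed}. So the path stays in $N^\circ$, and $a$ belongs to some $E_m$. Together with \eqref{eq:product}, this proves (a) and (b).

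We turn to (c). By Proposition~\ref{prop:slices}, the endpoints of $N_K$ are analytic functions of $K>K_\tau$. They give two disjoint graphs, which meet at the image $a_\tau$ of the point $N_{K_\tau}=\{(K_\tau,t_*,x_*)\}$. At this point $\lambda_x=0$, $\lambda_{xx}>0$ and $\lambda_K\neq0$. So the curve $\{\lambda=1\}$ is parametrized by $h=x-x_*$, with
\[
K-K_\tau=\kappa h^2+O(h^3),\qquad\kappa\neq0.
\]
Along the curve $t_x=0$, so $dt=t_K\,dK$. Let $\sigma$ be the value of $t_K$ at the tip. By \eqref{eq:tx}, we have $t_{Kx}=-\lambda_K/M\neq0$ at the tip. Integrating $(t_K-\sigma)\,dK$ gives
\[
t-t_*-\sigma(K-K_\tau)=-\frac{2\kappa\lambda_K}{3M}\,h^3+O(h^4).
\]
This is an ordinary cusp.

Finally we prove (d). Where $\lambda=-1$ we have $f'(x)<0$, so $K>3$. There $\Phi_m$ is a local diffeomorphism and $d\lambda\neq0$. Hence the interior boundary is a regular analytic curve, across which the multiplier passes through $-1$ with nonzero speed. Moreover, by Lemma~\ref{lem:schw},
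\[
(G^2)''(x)=0,\qquad(G^2)'''(x)=2\,SG(x)<0.
\]
These are the conditions for a nondegenerate supercritical period doubling \cite[\S3.5]{GH}: an attracting cycle of period $2p$ appears on the side $\lambda<-1$.
\end{proof}

\section{The ends of the extended tongues: proof of Theorem~B}\label{sec:B}

\begin{proof}[Proof of Theorem~B]
Take $E=E_0$. We have $\arg a=2\pi t/3$ and $\eps=\sqrt{(|a|-1)/2}\,(1+O(|a|-1))$, so the expansion in (a) follows from Proposition~\ref{prop:ends}. The number $(2^j-1)\tau$ is an integer exactly when $p$ divides $j$. Therefore
\[
\alpha_+-\alpha_-=\frac13-\frac29\Big(\frac12-\frac1{3^p-1}\Big)=\frac{2}{9(1-3^{-p})}\in\Big(\frac29,\frac13\Big].
\]
In particular the two points $e^{2\pi i\alpha_\pm}$ are different, and they are the only accumulation points of $E$ on $\Sc$. The boundary of $E$ in $\C$ thus consists of two disjoint arcs in $W$ joining these points, together with the points themselves. So the bounded domain $E$ is a Jordan domain.

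For (b), take two different types, with representatives $\tau<\tau'<\tau+1$. For $K\geq3$, let $s^\pm_\tau(K)$ be the value of $t$ at the point $x=\pm c(K)$ of the curve $\Gamma$ associated with $\tau$. Notice that $s^\pm_{\tau+1}=s^\pm_\tau+1$. Consider the two continuous functions
\[
s^+_\tau-s^-_{\tau'}\qquad\text{and}\qquad s^+_{\tau'}-s^-_{\tau+1}.
\]
At $K=3$ both are negative, because $H(0)$ is nondecreasing in $t$ and hence $t_\tau<t_{\tau'}<t_{\tau+1}$. Their sum equals $(s^+_\tau-s^-_\tau)+(s^+_{\tau'}-s^-_{\tau'})-1$. By (a), its limit as $K\to\infty$ is larger than $\frac23+\frac23-1>0$. So one of the two functions vanishes at some $K>3$. The corresponding parameter lies in $ET_\tau\cap ET_{\tau'}$.
\end{proof}

\section{Parabolic curves near the unit circle: proof of Theorem~C}\label{sec:C}

For $1<|a|<2$ both free critical orbits lie in $\Sc$. Hence every parabolic cycle lies in $\Sc$ and has multiplier $\pm1$.

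Write $\ell=e^{2\pi it_0/3}$. The coordinate $z=\ell e^{2\pi ix}$ conjugates $z\mapsto-\ell z^3$ to $L:=L_{t_0}$. So $n$ is the period of $0$ under $L$, that is, the least $n\geq1$ such that $(t_0+\frac12)(3^n-1)/2\in\Z$. Only finitely many $\ell$ satisfy $n\leq p$. In this section, points of $\R/\Z$ close to $0$ are identified with small real numbers.

\begin{lemma}\label{lem:necessary}
Consider a sequence of parameters with $\eps\to0$ and $t\to t_0$, each having a non-repelling cycle of period $p$ in the circle. Then $n\leq p$, and $|t-t_0|/\eps$ is eventually bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
Some point $x$ of the cycle has $|f'(x)|\leq1$. Thus $1/4\leq D(x)\leq1/2$, and $|x|$ is comparable to $\eps$. By \eqref{eq:eta}, $F^j(x)\to L^j(0)$ up to and including the first return of $0$ to itself under $L$. Since $F^p(x)\equiv x\to0$, we get $n\leq p$.

Put $\delta=t-t_0$. We apply \eqref{eq:return}, noting that $\eta(y)$ has the sign of $y$.

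Suppose that $\delta/\eps\to0$ along a subsequence. Then $|F^n(y)|\geq2|y|$ for all small $y$ with $|y|\geq|x|$. The points $F^{jn}(x)$, $0\leq j\leq p$, all tend to $0$. So $|F^{pn}(x)|\geq2^p|x|$, which contradicts $F^{pn}(x)\equiv x$.

Suppose that $|\delta|/\eps\to\infty$ along a subsequence. Then $F^n(x)$ has the sign of $\delta$, and $|F^n(x)|\geq2|x|$. From then on the three main terms of \eqref{eq:return} have the same sign. The modulus at least doubles at every return, and we reach the same contradiction.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $n\leq p$. For every small $\eps$ there are parameters $t_-<t_0<t_+$, with $t_\pm-t_0=O(\eps)$, for which $F$ has a cycle of period $p$ and multiplier $-1$.
\end{lemma}

\begin{proof}
We distinguish three cases.

\emph{Case $p=n$.} Apply Lemma~\ref{lem:rescale} with $J=\pm[1/4,1]$. The multiplier takes the value $-1$ on $J$, and the sign of $t-t_0$ is opposite to that of $u$.

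\emph{Case $n=1$, $p=2$.} Put $t=t_0+\eps s/\pi$. In the coordinate $u$, the map $F$ is an analytic perturbation of order $\eps^2$ of $u\mapsto s+3u+1/u$. For $|s|>3$ the latter map has a cycle of period two, formed by the roots of $u^2+su/3+1/4$. Its multiplier is $49-16s^2/3$. On each side of $s=0$, choose a compact interval on which this multiplier goes from $0$ to $-2$. On these intervals the cycle persists for small $\eps$, and its multiplier takes the value $-1$.

\emph{Remaining cases.} Put $m=p-n-1\geq0$. We need a point $w\neq L(0)$ whose orbit under $L$ first reaches $0$ at time $m$. If $m=0$, then $n\geq2$ and we take $w=0$. If $m\geq1$, we take any $w$ such that $L^{m-1}(w)$ is a non-periodic preimage of $0$. As $w\neq t_0+1/2$, there is $v_0\in\R$ with $w\equiv t_0-\frac1\pi\arctan v_0$.

The function $F(\eps^2v/\pi)$ is analytic in $(\eps,t,v)$, and equals $t-\frac1\pi\arctan v$ at $\eps=0$. For $u\in J=\pm[1/2,1]$, consider the equations
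\[
F^n\Big(\frac{\eps u}\pi\Big)\equiv\frac{\eps^2v}\pi,\qquad F^{m+1}\Big(\frac{\eps^2v}\pi\Big)\equiv\frac{\eps u}\pi\mod1.
\]
They are analytic near $\eps=0$, $t=t_0$, $v=v_0$. At $\eps=0$ they read
\[
L_t^n(0)\equiv0,\qquad L_t^m\Big(t-\frac1\pi\arctan v\Big)\equiv0.
\]
The Jacobian matrix in $(t,v)$ is triangular and invertible. So for small $\eps$ there is a solution $(t,v)$, analytic in $(\eps,u)$.

The resulting cycle has period $p$, since among the first $p$ points of the orbit only $\eps u/\pi$ is at a distance comparable to $\eps$ from $0$. At $\eps^2v/\pi$ we have $D=\eps^2(1+v_0^2+o(1))$. Hence the multiplier satisfies, uniformly on $J$,
\[
\eps^2\lambda\longrightarrow-\frac{3^{p-2}}{1+v_0^2}\Big(3-\frac1{u^2}\Big).
\]
The limit has opposite signs at the endpoints of $J$, so $\lambda=-1$ for some $u\in J$. Finally, the first equation and \eqref{eq:return} give
\[
t-t_0=-\frac{2\cdot3^{n-1}}{3^n-1}\,\frac\eps\pi\Big(3u+\frac1u\Big)+O(\eps^2).
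\]
The two choices of $J$ give the two signs of $t-t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Statement (a) follows from Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}.

The set $\cC_p$ is semialgebraic by the Tarski--Seidenberg theorem. If $a\in\cC_p$, then $B_a^{2p}$ has a multiple fixed point, so the discriminant of the homogeneous fixed point equation of $B_a^{2p}$ vanishes. This discriminant is a polynomial in $a$ and $\bar a$. It is not identically zero, because the iterates of $B_0(z)=z^4$ have only simple fixed points. So $\cC_p$ has dimension at most one. In a small punctured neighborhood of $\ell$, it is therefore a finite union of analytic arcs ending at $\ell$ \cite[Chapters~2 and~9]{BCR}.

The bounds in (b) are given by Lemma~\ref{lem:necessary}. They show that $\arg(a/\ell)$ has constant sign on each arc. Both signs occur by Lemma~\ref{lem:sufficient}, which proves (c).
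\end{proof}

\end{document}
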